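\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\bL}{\mathbb L}
\newcommand{\bF}{\mathbb F}
\newcommand{\bM}{\mathbb M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\rH}{\mathrm H}
\newcommand{\HdR}{\mathrm H_{\mathrm{dR}}}
\newcommand{\pig}{\pi^{\mathrm{geom}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\title{Alterations and the cohomology of the differential fundamental group}
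\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety in characteristic $0$ and let $\cV$ be a flat connection on $X$. We show that, on an alteration of the complement of a closed subset of codimension at least $7$, $\cV$ embeds into a flat connection in which all of its higher de Rham cohomology dies. If $\dim X\leq 6$ nothing is removed, and the tower of smooth projective alterations of $X$ is a de Rham $K(\pi,1)$. For smooth projective families over a curve, of any relative dimension, it follows that every Gauss-Manin connection of degree at most $6$ embeds, after a base change, into the cohomology of a geometric relative fundamental group. As an application, every cohomology class of positive degree on a complex projective manifold of dimension at most $6$ becomes, on an alteration, a cup product of classes of degree one with coefficients in local systems of geometric origin.
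\end{abstract}

\maketitle

\section{Introduction}

A scheme is an \'etale $K(\pi,1)$ when its fundamental group computes the cohomology of all finite local systems. By a theorem of Artin \cite[Exp.~XI]{SGA4}, smooth varieties in characteristic $0$ are covered by open subsets with this property. In characteristic $p$, Achinger \cite{Ach17} proved that all connected affine schemes have it.

The same question can be asked about flat connections. Let $X$ be a smooth variety over an algebraically closed field $k$ of characteristic $0$. The flat connections on $X$ are the representations of the \emph{differential fundamental group} $\pi(X)$, and there are comparison maps
$$\delta^i:\rH^i(\pi(X),\cV)\longrightarrow \HdR^i(X,\cV).$$
One calls $X$ a \emph{de Rham $K(\pi,1)$} if they are all bijective. Projective curves of positive genus \cite{BHT25} and abelian varieties \cite{BN26} are examples. For regular singular connections, the analogous property of Artin neighborhoods is proved in \cite{KPT09} and \cite[Theorem~6.14]{Kw26}.

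In the relative situation, Esnault asked whether the Gauss-Manin connection of a family $X\to S$ can be described by the cohomology of fundamental groups. Esnault and Hai \cite{EH06} studied curves over a function field. Hai, V.~Q.~Bao and T.~P.~Q.~Bao \cite{HBB26} gave a positive answer for smooth projective families of curves of positive genus, with a section, over an affine curve. They deduced that the total space is a de Rham $K(\pi,1)$.

These results concern either varieties of a special shape or small open subsets. For a general projective variety, $\pi(X)$ may be trivial, and removing a divisor changes the cohomology. It is natural to use \emph{alterations} instead. They preserve projectivity, and in characteristic $0$ pull-back along them is injective on cohomology. We are led to two questions.
\begin{enumerate}
\item Does every de Rham class of a smooth projective variety come from the fundamental group of a smooth projective alteration?
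\item Does Esnault's question have a positive answer, in this sense, for arbitrary smooth projective families?
\end{enumerate}

We answer both questions affirmatively in dimension at most $6$, with no other assumption on the variety or on the connection. The answers rest on the following result, which holds in every dimension.

\begin{theorem}[Theorem \ref{thm-efface}]\label{A}
Let $X$ be a smooth projective variety and $\cV$ a flat connection on $X$. There exist a closed subset $\Sigma\subset X$ of codimension at least $7$, an alteration $p:Y\to X\setminus\Sigma$, and an injection $p^*\cV\to\cV'$ of flat connections on $Y$, such that the map
$$\HdR^i(X,\cV)\longrightarrow \HdR^i(Y,\cV')$$
is zero for all $i>0$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm-comparison}]\label{B}
Assume that $\dim X\leq6$. Then the tower of smooth projective alterations $Y\to X$ is a de Rham $K(\pi,1)$: for every flat connection $\cV$ and every $i\geq0$,
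$$\varinjlim_Y\rH^i(\pi(Y),\cV)\xrightarrow{\ \sim\ }\varinjlim_Y\HdR^i(Y,\cV).$$
In particular, $\HdR^i(X,\cV)$ is a direct summand of $\rH^i(\pi(Y),\cV)$ for some $Y$.
\end{theorem}

For a family over a curve $S$, we pass to the geometric generic fiber. As in \cite{HBB26}, $\pig$ denotes the geometric relative fundamental group. Its cohomology carries a connection, given by the action of the fundamental groupoid of the base.

\begin{theorem}[Theorem \ref{thm-GM}]\label{C}
Let $K$ be an algebraic closure of $k(S)$, let $X$ be a smooth projective $K$-variety, and let $\cV$ be a flat connection on $X/k$. Assume that $i\leq6$ or $\dim X\leq 6$. Then there is a morphism $p:Y\to X$ of smooth projective $K$-varieties such that $p^*$ lifts to a horizontal injection
$$\HdR^i(X/K,\cV)\hookrightarrow \rH^i(\pig(Y/K),p^*\cV).$$
If $\dim X\leq6$, one can take $p$ to be an alteration, and the Gauss-Manin connection is a direct summand of the group cohomology.
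\end{theorem}

Over $\C$ we obtain a statement about ordinary cohomology.

\begin{proposition}[Proposition \ref{prop-cup}]\label{D}
Let $X$ be a smooth complex projective variety of dimension at most $6$, and let $i\geq1$. There exist an alteration $p:Y\to X$ and semisimple local systems $\C=\bM_0,\bM_1,\dots,\bM_i=\C$ of geometric origin on $Y$ such that every $\alpha\in\rH^i(X,\C)$ satisfies
$$p^*\alpha=\nu_1\cup\dots\cup\nu_i\qquad\text{for some }\nu_j\in\rH^1(Y,\bM_j^\vee\otimes\bM_{j-1}).$$
\end{proposition}

By a theorem of Deligne, this is false for surfaces if one allows only local systems with finite monodromy, see Remark \ref{rem-Deligne}. We do not know whether Theorem \ref{B} holds in dimension $7$ or more. Remark \ref{rem-bound} explains where our argument stops.

The proof uses several earlier ideas. Effacing cohomology by a construction on $X\times X$ goes back to Beilinson \cite{Be87} and Nori \cite{No02}, who worked with perverse and constructible sheaves. Simpson \cite{Si93} produced local systems on projective varieties from families of hyperplane sections with finite local monodromy. The universal extension is taken from \cite{EH06,HBB26}, and Lemma \ref{lem-reduction} adapts a device of \cite{BHT25}. The new point is that one family with finite local monodromy, together with a trace formula, effaces all the cohomology of $X$.

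\subsection{Outline of the paper}
\begin{enumerate}
\item Section \ref{sec-prelim} defines the comparison maps and contains three elementary lemmas.
\item In Section \ref{sec-family} we construct a family of fourfolds $g:Z\to X$. The fiber $Z_x$ is a complete intersection in the product of the blow-up of $X$ at $x$ with three curves. Outside codimension $7$ the fibers have only simple singularities. Since their dimension is even, the local monodromy is finite, and the middle cohomology extends to a local system $\bW$ on an alteration.
\item In Section \ref{sec-efface} we write a class $\alpha$ of degree $i$ as $g_*(a\cup b)$, where $b$ is built from the exceptional divisor. The Leray filtration turns this into a product of a class in $\rH^{i-1}(\bW)$ with an extension class. This proves Theorem \ref{A}.
\item Section \ref{sec-compa} deduces Theorems \ref{B} and \ref{C} and Proposition \ref{D}.
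\item Appendix \ref{app} contains the dimension count for the singularities of the fibers.
\end{enumerate}

\subsection{Notations and Conventions}
\begin{enumerate}
\item $k$ is an algebraically closed field of characteristic $0$. Varieties are integral and quasi-projective.
\item A \emph{connection} is a vector bundle with a flat connection.
\item An \emph{alteration} is a projective, surjective, generically finite morphism whose source is a smooth variety.
\item Local systems have complex coefficients and finite rank. The local system of horizontal sections of $\cV$ is denoted by $\bV$, and similarly for other letters.
\item Pull-backs of coefficients are often omitted from the notation. Signs in cup products play no role and are written $\pm$.
\end{enumerate}

\section{Flat connections and group cohomology}\label{sec-prelim}

\subsection{The two settings}\label{sec-settings}
We treat the absolute and the relative case together. Let $Y$ be a smooth variety over a field $K$, in one of the following settings.
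\begin{itemize}
\item[(I)] $K=k$, and $\cC(Y)$ is the category of connections on $Y$.
\item[(II)] $K$ is an algebraic closure of the function field of a curve over $k$, and $\cC(Y)$ is the category of \emph{absolute} connections, that is, connections on $Y/k$.
\end{itemize}
In both cases $\cC(Y)$ is an abelian category whose objects have finite length. An object $\cV$ has an underlying connection on $Y/K$, and we write $\HdR^i(Y,\cV)$ for $\HdR^i(Y/K,\cV)$. In setting (II) this is a differential module over $K$, by the Gauss-Manin connection \cite{Ka70}. Since $\Omega^1_{K/k}$ has dimension one, there is an exact sequence
\begin{equation}\label{eq-GM}
\HdR^i(Y/k,\cV)\longrightarrow\HdR^i(Y,\cV)\xrightarrow{\ \nabla\ }\Omega^1_{K/k}\otimes_K\HdR^i(Y,\cV).
\end{equation}

\subsection{The comparison maps}\label{sec-maps}
Let $G^i(Y,-)$ be the right derived functors of $\HdR^0(Y,-)$ on the ind-category of $\cC(Y)$. In setting (I), Tannakian duality gives $G^i(Y,\cV)=\rH^i(\pi(Y),\cV)$. In setting (II) these functors take values in inductive limits of differential modules over $K$. This is the description of the cohomology of $\pig(Y/K)$, with the action of the groupoid of the base, used in \cite{EH06} and \cite[Theorem~4.4.2]{HBB26}. We take it as the definition:
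$$\rH^i(\pig(Y/K),\cV):=G^i(Y,\cV).$$

De Rham cohomology is a $\delta$-functor on the same ind-category. Universality therefore gives a morphism of $\delta$-functors
$$\delta^i:G^i(Y,\cV)\longrightarrow\HdR^i(Y,\cV).$$
It is the identity for $i=0$, it commutes with pull-back, and it is horizontal in setting (II).

The ind-category is locally noetherian, so the functors $G^i$ commute with filtered colimits. Embed $\cV\in\cC(Y)$ into an injective object, and write the latter as the union of its sub-objects of finite rank. We see that \emph{every element of $G^i(Y,\cV)$, $i>0$, dies under some injection $\cV\to\cV'$ in $\cC(Y)$.}

\subsection{Extensions of connections}

\begin{lem}\label{lem-poles}
Let $\cW$ be a connection on $Y/K$ and let $Y^\circ\subset Y$ be a dense open subset.
\begin{enumerate}
\item A rational section $s$ of $\cW$ for which $\nabla s$ is regular is itself regular. In particular, $\cW$ is the only extension of $\cW|_{Y^\circ}$ to a connection on $Y/K$.
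\item In setting \textup{(II)}, any lift of $\cW|_{Y^\circ}$ to an absolute connection extends to $\cW$.
\end{enumerate}
\end{lem}
\begin{proof}
If $s$ has a pole of order $m\geq1$ along a prime divisor, then $\nabla s$ has a pole of order $m+1$. This proves the first assertion. The second follows by applying it to the identity map between two extensions, and to its inverse.

For (2), choose local \'etale coordinates $y_j$ over $K$ and a frame of $\cW$. Extend a generator $\partial$ of $\mathrm{Der}_k(K)$ by $\partial y_j=0$. Write $\nabla_{\partial/\partial y_j}=\partial/\partial y_j+A_j$ and $\nabla_\partial=\partial+B$. The matrices $A_j$ are regular and $B$ is rational. Flatness gives
$$\partial B/\partial y_j+[A_j,B]=\partial A_j.$$
So $B$ is regular, by (1) applied to $\cW^\vee\otimes\cW$.
\end{proof}

\begin{lem}[{Universal extension, cf. \cite[Theorem~4.2]{EH06}}]\label{lem-univ}
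Let $\cV,\cW\in\cC(Y)$ and $H=\HdR^1(Y,\cW^\vee\otimes\cV)$. There is an exact sequence
$$0\longrightarrow\cV\longrightarrow\cV'\longrightarrow\cW\otimes_KH\longrightarrow0$$
in $\cC(Y)$ such that the map $H\to\HdR^1(Y,\cW^\vee\otimes\cV')$ is zero.
\end{lem}
\begin{proof}
The identity of $H$ is an element of
$H^\vee\otimes H=\HdR^1(Y,(\cW\otimes H)^\vee\otimes\cV)$, so it defines an extension on $Y/K$. In setting (II) this element is horizontal, and \eqref{eq-GM} lifts it to an extension of absolute connections. Each $e\in H$ is the pull-back of this extension along $w\mapsto w\otimes e$. Hence its push-out along $\cV\to\cV'$ splits.
\end{proof}

\subsection{A first alteration}
We fix a smooth projective curve $\Gamma$ of genus $2$ over $k$. A non-trivial connection of rank one on $\Gamma$ has no cohomology in degrees $0$ and $2$, and has cohomology of dimension $2$ in degree $1$.

\begin{lem}\label{lem-reduction}
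Let $X$ be a smooth projective $K$-variety of positive dimension and $\cV\in\cC(X)$. There exist an alteration $X_1\to X$, an injection $\cV\to\cV_1$ in $\cC(X_1)$, and a smooth connected divisor $D_0\subset X_1$ such that:
\begin{enumerate}
\item $\HdR^0(X_1,\cV_1^\vee)=0$;
\item $\cV_1|_{D_0}$ is trivial as a connection on $D_0/K$;
\item the map $\HdR^i(X,\cV)\to\HdR^i(D_0,\cV_1)$ is zero for $i>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose non-constant rational functions on $X$ and on $\Gamma_K$, and resolve a dominant component of the fiber product over $\mathbb P^1$. This gives an alteration $X_0\to X$ with a surjection $\varphi:X_0\to\Gamma_K$. Restriction to a curve that is finite over $\Gamma_K$ shows two things: $\varphi^*$ is injective on cohomology, and it has finite kernel on connections of rank one and finite order.

We can therefore choose a non-trivial connection $\chi$ of rank one and finite order on $\Gamma$ such that $\varphi^*\chi$ is not a Jordan-H\"older factor of $\cV^\vee$ on $X_0/K$. Pulling back a non-split extension from $\Gamma$, we get a sequence
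$$0\longrightarrow\cO\longrightarrow\mathcal N\longrightarrow\varphi^*\chi\longrightarrow0$$
in $\cC(X_0)$ which does not split on $X_0/K$. On $X_0/K$, every non-zero quotient of $\mathcal N$ has the factor $\varphi^*\chi$, so $\Hom(\mathcal N,\cV^\vee)=0$. Thus $\cV_1=\cV\otimes\mathcal N$ satisfies (1) on $X_0$.

Let $X_1$ be the blow-up of $X_0$ at a point, and let $D_0$ be the fiber over this point. Blowing up does not change $\HdR^0$. Since $D_0$ maps to a point, (2) and (3) hold.
\end{proof}

\section{A family of fourfolds with finite local monodromy}\label{sec-family}

In this section and in \S\S\ref{sec-trace}--\ref{sec-factor}, we assume that $K$ is embedded in $\C$. Local systems and their cohomology refer to the complex points. We fix a smooth projective $K$-variety $X$ of dimension $n\geq1$, an object $\cV\in\cC(X)$, and a smooth connected divisor $D_0\subset X$ such that
\begin{equation}\label{eq-hyp}
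\rH^0(X,\bV^\vee)=0\qquad\text{and}\qquad \bV|_{D_0}\text{ is constant}.
\end{equation}

\subsection{The construction}\label{sec-construction}
Let $P$ be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $E$ and projections $q_1,q_2:P\to X$. Both projections are smooth, and they agree on $E$. The fiber $P_x=q_1^{-1}(x)$ is the blow-up of $X$ at $x$.

Let $T=\Gamma_K^3$. Let $\mathcal L\in\cC(T)$ be the external product of three copies of a connection on $\Gamma$ of rank one and order two. By the K\"unneth formula,
\begin{equation}\label{eq-T}
\rH^j(T,\bL)=0\ \text{ for } j\neq3,\qquad \rH^3(T,\bL)\neq0.
\end{equation}
The same holds for $\bL^\vee\cong\bL$.

Let $\mathcal A=\mathcal A_P\boxtimes\mathcal A_T$, where $\mathcal A_P$ and $\mathcal A_T$ are seventh powers of very ample line bundles. Put $h=c_1(\mathcal A_P)$. Let $Z\subset P\times T$ be the zero scheme of $n-1$ general sections of $\mathcal A$. It is a smooth variety by Bertini's theorem. We write
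$$g:Z\longrightarrow X$$
for the map induced by $q_1$, and we put $\mathcal F=(q_2^*\cV\boxtimes\mathcal L)|_Z$.

By Proposition \ref{prop-generic}, there is a closed subset $\Sigma\subset X$ of codimension at least $7$ with the following property. For every complex point $x$ of
$$X'=X\setminus\Sigma,$$
the fiber $Z_x\subset P_x\times T$ has pure dimension $4$, and its singularities are simple (ADE) hypersurface singularities. Let $U\subset X'$ be the dense open subset over which $g$ is smooth. All these objects are defined over $K$.

We use one property of simple singularities, see \cite[Vol.~II, \S3.6]{AGV}:
\begin{equation}\label{eq-definite}
\text{\emph{in even dimension, the intersection form of the Milnor fiber is definite.}}
\end{equation}
The Milnor fiber is a bouquet of spheres of middle dimension. As the form is non-degenerate, the link is a rational homology sphere. Hence $Z_x$, for $x\in X'$, is a rational homology manifold, and it satisfies Poincar\'e duality with coefficients in any local system.

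\subsection{Cohomology of the fibers}

\begin{lem}\label{lem-fibers}
Let $x\in X'(\C)$.
\begin{enumerate}
\item $\rH^j(Z_x,\bF)=0$ for $j\geq5$.
\item $\rH^3(Z_x,\bF)$ is spanned by the classes $q_2^*v\cup\theta$, where $v\in\rH^0(X,\bV)$ and $\theta\in\rH^3(T,\bL)$.
\end{enumerate}
\end{lem}
\begin{proof}
The complement of $Z_x$ in $P_x\times T$ is smooth of dimension $n+3$, and it is a union of $n-1$ affine open subsets. Its cohomology with coefficients in any local system thus vanishes in degrees greater than $(n+3)+(n-2)=2n+1$. By duality, its cohomology with compact support vanishes in degrees at most $4$. So restriction from $P_x\times T$ to $Z_x$ is bijective in degrees at most $3$.

Now (2) follows from \eqref{eq-T} and the K\"unneth formula. In the same way, \eqref{eq-T} and \eqref{eq-hyp} give $\rH^j(Z_x,\bF^\vee)=0$ for $j\leq3$. Poincar\'e duality on $Z_x$ gives (1).
\end{proof}

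\subsection{The local monodromy}

\begin{lem}\label{lem-monodromy}
Each $x\in X'(\C)$ has a neighborhood $O$ such that the monodromy group of $R^4g_*\bF$ on $O\cap U$ is finite.
\end{lem}
\begin{proof}
Let $z_1,\dots,z_s$ be the singular points of $Z_x$. Choose small disjoint closed balls $B_l\subset Z$ around them, and then a sufficiently small ball $O$ around $x$, as in \cite[Chap.~2]{Lo84}. Over $O$, the complement of the interiors of the $B_l$ is a trivial bundle, whose fiber $N$ is a compact manifold with boundary. Over $O\cap U$, the spaces $M_l(y)=Z_y\cap B_l$ form a bundle whose fiber is the Milnor fiber of $(Z_x,z_l)$.

The local system $\bF$ is constant on $B_l$, and $\partial M_l(y)$ is a rational homology $7$-sphere. The Mayer-Vietoris sequence therefore gives an isomorphism of local systems on $O\cap U$:
$$\rH^4(Z_y,\bF)\cong\rH^4(N,\bF)\oplus\bigoplus_{l}\rH^4(M_l(y),\C)\otimes\bF_{z_l}.$$
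The first summand is constant. On $\rH_4(M_l(y),\mathbb Z)$ the monodromy preserves the intersection form, which is definite by \eqref{eq-definite}. So it acts through a finite group on each of the other summands.
\end{proof}

\begin{prop}\label{prop-W}
There exist an alteration $p:Y\to X'$ and an object $\cW\in\cC(Y)$, with regular singularities at infinity relative to $K$, such that $\bW$ restricts to $p^*R^4g_*\bF$ on $Y^\circ=p^{-1}(U)$.
\end{prop}
\begin{proof}
The monodromy group of $R^4g_*\bF$ on $U$ is a finitely generated linear group. By Selberg's lemma it has a torsion-free subgroup of finite index. Let $Y^\circ\to U$ be the corresponding connected finite \'etale cover. It is defined over $K$, because $K$ is algebraically closed of characteristic $0$. Let $Y$ be a resolution of the normalization of $X'$ in $Y^\circ$, chosen to be an isomorphism over $Y^\circ$. Write $\jmath:Y^\circ\to Y$ for the inclusion.

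Let $O'$ be a small ball around a point of $Y$. The monodromy group of $p^*R^4g_*\bF$ on the connected set $O'\cap Y^\circ$ is finite by Lemma \ref{lem-monodromy}, and it is torsion-free. Hence it is trivial, and
$$\bW:=\jmath_*\jmath^*p^*R^4g_*\bF$$
is a local system on $Y$.

Let $\cW^\circ\in\cC(Y^\circ)$ be the pull-back of the fourth Gauss-Manin connection of $\mathcal F$ along $g$. Relative to $K$, it has regular singularities and its local system is $\jmath^*\bW$ \cite[II.7.9]{De70}. By \cite[II.5.9]{De70}, the regular connection on $Y_\C$ attached to $\bW$ extends $\cW^\circ_\C$. This extension is unique by Lemma \ref{lem-poles}(1). As a subsheaf of $\jmath_*\cW^\circ_\C$, it is therefore stable under $\mathrm{Aut}(\C/K)$, and it descends to a connection $\cW$ on $Y/K$. In setting (II), $\cW$ is absolute by Lemma \ref{lem-poles}(2).
\end{proof}

\section{The effacement theorem}\label{sec-efface}

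\subsection{The trace formula}\label{sec-trace}
Consider on $P$ the local system $\mathbb H=q_2^*\bV^\vee\otimes q_1^*\bV$ and the smooth divisors $E$ and $D=q_2^{-1}(D_0)$.

On $E$, the identity of $\bV$ is a section of $\mathbb H$. On $D$, the local system $q_2^*\bV$ is constant with fiber $\rH^0(D_0,\bV)$. Choose a linear left inverse of the injection $\rH^0(X,\bV)\to\rH^0(D_0,\bV)$. It defines a section
$$\rho:q_2^*\bV|_D\longrightarrow q_1^*\bV|_D$$
of $\mathbb H|_D$ with $\rho(q_2^*v)=q_1^*v$ for all $v\in\rH^0(X,\bV)$.

Let $[E,\mathrm{id}]$ and $[D,\rho]$ be the Gysin images of these two sections in $\rH^2(P,\mathbb H)$. Let $d_E,d_D>0$ be the degrees, with respect to $h$, of the general fibers of $q_1|_E$ and $q_1|_D$. We put
$$\beta=d_E^{-1}[E,\mathrm{id}]-d_D^{-1}[D,\rho],\qquad
\Phi(\alpha)=q_{1*}(q_2^*\alpha\cup\beta\cup h^{n-1}).$$
Thus $\Phi$ is an endomorphism of $\rH^i(X,\bV)$.

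\begin{lem}\label{lem-Phi}
We have $\Phi(v)=0$ for $v\in\rH^0(X,\bV)$, and $\Phi(\alpha)=\alpha$ whenever $\alpha|_{D_0}=0$.
\end{lem}
\begin{proof}
Since $q_1=q_2$ on $E$, the projection formula gives
$$\Phi(\alpha)=\alpha-d_D^{-1}(q_1|_D)_*\big(\rho(q_2^*\alpha|_D)\cup h^{n-1}\big).$$
The subtracted term vanishes if $\alpha|_{D_0}=0$. It equals $v$ if $\alpha=v$.
\end{proof}

Choose $\gamma\in\rH^3(T,\bL)$ and $\gamma'\in\rH^3(T,\bL^\vee)$ with $\int_T\gamma\cup\gamma'=1$. For $\alpha\in\rH^i(X,\bV)$ we define
$$a(\alpha)=(q_2^*\alpha\cup\gamma)|_Z\in\rH^{i+3}(Z,\bF),\qquad
b=(\beta\cup\gamma')|_Z\in\rH^5(Z,\bF^\vee\otimes g^*\bV).$$

\begin{lem}\label{lem-trace}
\begin{enumerate}
\item If $\alpha|_{D_0}=0$, then $g_*(a(\alpha)\cup b)=\pm\alpha$.
\item The restriction of $b$ to $Z_x$ is zero for every $x\in X'(\C)$.
\end{enumerate}
\end{lem}
\begin{proof}
The class of $Z$ in $P\times T$ is $(h+c_1(\mathcal A_T))^{n-1}$. As $\gamma\cup\gamma'$ has top degree on $T$, only the term $h^{n-1}$ contributes. Hence $g_*(a(\alpha)\cup b)=\pm\Phi(\alpha)$, and (1) follows from Lemma \ref{lem-Phi}.

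By Poincar\'e duality, $b|_{Z_x}$ is the same as a linear map $\rH^3(Z_x,\bF)\to\bV_x$. The fiber $Z_x$ is a reduced complete intersection, so we can repeat the computation in $P_x\times T$. On the classes of Lemma \ref{lem-fibers}(2) it gives
$$\int_{Z_x}q_2^*v\cup\theta\cup b
=\pm\int_T\theta\cup\gamma'\cdot\int_{P_x}q_2^*v\cup\beta\cup h^{n-1}.$$
Since $q_1$ is smooth and proper, the last integral is the value of $\Phi(v)$ at $x$. It is zero by Lemma \ref{lem-Phi}.
\end{proof}

\subsection{Factorization through an extension class}\label{sec-factor}

\begin{prop}\label{prop-factor}
Let $p:Y\to X'$ and $\bW$ be as in Proposition \ref{prop-W}. There is a class $e\in\rH^1(Y,\bW^\vee\otimes p^*\bV)$ with the following property. For every $\alpha\in\rH^i(X,\bV)$ with $\alpha|_{D_0}=0$, there is $w\in\rH^{i-1}(Y,\bW)$ such that
$$p^*\alpha=w\cup e.$$
\end{prop}
\begin{proof}
On $X'$ put
$$C=Rg_*\bF,\qquad C'=\tau_{\leq4}Rg_*\bF^\vee,\qquad R=R^4g_*\bF,\qquad R'=R^4g_*\bF^\vee.$$
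By proper base change and Lemma \ref{lem-fibers}(1), $C$ has no cohomology in degrees greater than $4$. So there is a canonical map $C\to R[-4]$. It sends $a(\alpha)\in\rH^{i+3}(X',C)$ to a class $\bar a\in\rH^{i-1}(X',R)$.

By Lemma \ref{lem-trace}(2), the image of $b$ in $\rH^0(X',R^5g_*\bF^\vee\otimes\bV)$ is zero. Hence $b$ lifts to $\rH^5(X',C'\otimes\bV)$. Fix a lift, and let $\bar b\in\rH^1(X',R'\otimes\bV)$ be its image under $C'\to R'[-4]$.

The cup product and the Gysin map define a morphism
$$C\otimes C'\longrightarrow Rg_*\C\longrightarrow\C[-8].$$
Its source has no cohomology in degrees greater than $8$, and has cohomology $R\otimes R'$ in degree $8$. The morphism therefore factors through a map of sheaves $t:R\otimes R'\to\C$, placed in degree $8$. Lemma \ref{lem-trace}(1) now reads
\begin{equation}\label{eq-product}
\alpha|_{X'}=\pm\,t(\bar a\cup\bar b).
\end{equation}

Over $U$, the map $t$ is the Poincar\'e pairing of the fibers. It identifies $\jmath^*p^*R'$ with $\jmath^*\bW^\vee$. Every local system $\bM$ on $Y$ satisfies $\bM=\jmath_*\jmath^*\bM$, so adjunction gives maps
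$$p^*R\longrightarrow\bW,\qquad p^*R'\longrightarrow\bW^\vee.$$
The map $p^*t$ and the composition $p^*R\otimes p^*R'\to\bW\otimes\bW^\vee\to\C$ agree on $Y^\circ$. They are equal, again by adjunction. Let $w$ and $e$ be the images of $\pm p^*\bar a$ and $p^*\bar b$. The pull-back of \eqref{eq-product} to $Y$ is then the required formula.
\end{proof}

\subsection{Proof of the effacement theorem}
We drop the assumptions made at the beginning of Section \ref{sec-family}.

\begin{thm}\label{thm-efface}
In either setting of \S\ref{sec-settings}, let $X$ be a smooth projective $K$-variety and $\cV\in\cC(X)$. There exist a closed subset $\Sigma\subset X$ of codimension at least $7$, an alteration $p:Y\to X\setminus\Sigma$, and an injection $p^*\cV\to\cV'$ in $\cC(Y)$, such that $\HdR^i(X,\cV)\to\HdR^i(Y,\cV')$ is zero for all $i>0$.
\end{thm}
\begin{proof}
We may assume that $\dim X>0$. The data descend to a countable algebraically closed subfield of $k$, and in setting (II) to the algebraic closure of the function field of a curve over this subfield. The conclusion is stable under extension of scalars. So we may assume that $K\subset\C$.

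Apply Lemma \ref{lem-reduction}. The triple $(X_1,\cV_1,D_0)$ satisfies \eqref{eq-hyp}. Proposition \ref{prop-W} gives a closed subset $\Sigma_1\subset X_1$ of codimension at least $7$, an alteration $Y\to X_1\setminus\Sigma_1$, and an object $\cW\in\cC(Y)$. Let
\begin{equation}\label{eq-universal}
0\longrightarrow\cV_1\longrightarrow\cV'\longrightarrow\cW\otimes_KH\longrightarrow0
\end{equation}
be the universal extension on $Y$ of Lemma \ref{lem-univ}. All these connections are regular relative to $K$. After extending scalars to $\C$, their de Rham cohomology is therefore the cohomology of their local systems \cite[II.6.2]{De70}.

Let $\alpha\in\rH^i(X_1,\bV_1)$ be the image of a class of $\rH^i(X,\bV)$, with $i>0$. It vanishes on $D_0$, so by Proposition \ref{prop-factor} its pull-back to $Y$ is $w\cup e$. The class $e$ dies in $\rH^1(Y,\bW^\vee\otimes\bV')$. Hence $\alpha$ dies in $\rH^i(Y,\bV')$.

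Finally, let $\Sigma\subset X$ be the image of $\Sigma_1$, and remove its preimage from $Y$.
\end{proof}

\section{Comparison between de Rham cohomology and group cohomology}\label{sec-compa}

\subsection{Comparison theorem}
Let $X$ be a smooth projective $K$-variety, and fix an algebraic closure of $K(X)$. Consider the alterations $Y\to X$ equipped with a $K(X)$-embedding of $K(Y)$ into this algebraic closure. By resolution of singularities, they form a cofiltered system of smooth projective varieties. We call it the \emph{tower of alterations} of $X$.

\begin{thm}\label{thm-comparison}
In either setting, assume that $\dim X\leq6$. Let $\cV$ be an object of $\cC(Y_0)$ for some $Y_0$ in the tower. Then the map
$$\delta^i:A^i(\cV):=\varinjlim_YG^i(Y,\cV)\longrightarrow B^i(\cV):=\varinjlim_Y\HdR^i(Y,\cV)$$
is bijective for all $i\geq0$.
\end{thm}
\begin{proof}
Pull-back of connections is exact. So a short exact sequence on any member of the tower gives long exact sequences for $A^\bullet$ and $B^\bullet$, compatible with $\delta^\bullet$.

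Let $i>0$. Every element of $A^i(\cV)$ dies under an injection $\cV\to\cV'$ on some member of the tower, by \S\ref{sec-maps}. The same holds for $B^i(\cV)$ by Theorem \ref{thm-efface}, since $\Sigma$ is empty for a variety of dimension at most $6$.

We argue by induction on $i$, for all $\cV$ at once. The case $i=0$ is clear. For an injection $\cV\to\cV'$ with cokernel $\cQ$, the induction hypothesis identifies the cokernels of
$$A^{i-1}(\cV')\longrightarrow A^{i-1}(\cQ)\qquad\text{and}\qquad B^{i-1}(\cV')\longrightarrow B^{i-1}(\cQ).$$
Thus $\delta^i$ induces a bijection
$$\ker\big(A^i(\cV)\to A^i(\cV')\big)\xrightarrow{\ \sim\ }\ker\big(B^i(\cV)\to B^i(\cV')\big).$$
Every element of $A^i(\cV)$ lies in the first kernel for some $\cV'$, so $\delta^i$ is injective. Every element of $B^i(\cV)$ lies in the second kernel for some $\cV'$, so $\delta^i$ is surjective.
\end{proof}

\subsection{The Gauss-Manin connection}
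In setting (II) the next statement is Theorem \ref{C}. In setting (I) the word ``horizontal'' is to be omitted, and we obtain the last assertion of Theorem \ref{B}.

\begin{thm}\label{thm-GM}
Let $X$ be a smooth projective $K$-variety and $\cV\in\cC(X)$. Assume that $i\leq6$ or $\dim X\leq6$. There exist a smooth projective $K$-variety $Y$, a morphism $p:Y\to X$, and a horizontal injection
$$\sigma:\HdR^i(X,\cV)\longrightarrow G^i(Y,p^*\cV)$$
with $\delta^i\circ\sigma=p^*$. If $\dim X\leq6$, one can take $p$ to be an alteration, and then $\sigma$ has a horizontal left inverse.
\end{thm}
\begin{proof}
Assume first that $\dim X\leq6$. Theorem \ref{thm-comparison} gives a horizontal map
$$\HdR^i(X,\cV)\longrightarrow B^i(\cV)\cong A^i(\cV).$$
The source has finite dimension over $K$. In setting (II) it is therefore finitely presented over the ring of differential operators of $K/k$. So the map factors through a horizontal map $\sigma$ to $G^i(Y,\cV)$ for some $Y$. After passing to a higher member of the tower, we have $\delta^i\circ\sigma=p^*$.

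The Gysin map $p_*$ is horizontal, since it is Poincar\'e dual to a pull-back. It satisfies $p_*p^*=\deg p$. Hence $(\deg p)^{-1}p_*\circ\delta^i$ is a left inverse of $\sigma$.

If $\dim X>6$ and $i\leq6$, let $X_6\subset X$ be a smooth linear section of dimension $6$. Restriction to $X_6$ is horizontal, and it is injective on $\HdR^i$ by the weak Lefschetz theorem. We apply the first case to $X_6$.
\end{proof}

\subsection{An application}
Let $k=K=\C$. A local system is \emph{of geometric origin} if each of its simple factors is, on some dense open subset, a sub-quotient of $R^jf_*\C$ for some smooth projective morphism $f$.

\begin{prop}\label{prop-cup}
Let $X$ be a smooth complex projective variety of dimension at most $6$, let $\bV$ be a semisimple local system on $X$, and let $i\geq1$. There exist an alteration $p:Y\to X$ and semisimple local systems
$$\bM_0=p^*\bV,\quad\bM_1,\ \dots,\ \bM_{i-1},\quad\bM_i=\C$$
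on $Y$ such that each $\alpha\in\rH^i(X,\bV)$ satisfies $p^*\alpha=\nu_1\cup\dots\cup\nu_i$ for some classes $\nu_j\in\rH^1(Y,\bM_j^\vee\otimes\bM_{j-1})$. If $\bV$ is of geometric origin, the $\bM_j$ can be taken of geometric origin.
\end{prop}
\begin{proof}
Put $\cQ_0=\cV$. For $1\leq j<i$, apply Theorem \ref{thm-efface} to $\cQ_{j-1}$, and let $\cQ_j$ be the cokernel of the resulting injection. Put $\cQ_i=\cO$, and pull everything back to the last alteration $Y$. The long exact sequences show that each $p^*\alpha$ is a Yoneda product $e_1\circ\dots\circ e_i$, with $e_j\in\Ext^1(\cQ_j,\cQ_{j-1})$.

We now use Simpson's formality theorem \cite[\S3]{Si92}. It says that the differential graded category of connections on $Y$ is quasi-equivalent to the following one. The objects are pairs $(\bM,\eta)$, where $\bM$ is semisimple and $\eta\in\rH^1(Y,\bM^\vee\otimes\bM)$ is nilpotent with $\eta\cup\eta=0$. The complex of morphisms from $(\bM,\eta)$ to $(\bM',\eta')$ is $\rH^\bullet(Y,\bM^\vee\otimes\bM')$, with the differential defined by $\eta$ and $\eta'$. Composition is the cup product. A connection corresponds to a pair in which $\bM$ is its semisimplification, and a semisimple connection corresponds to a pair with $\eta=0$.

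Let $(\bM_j,\eta_j)$ correspond to $\cQ_j$, and represent $e_j$ by a cocycle $\nu_j$. Since $\eta_0$ and $\eta_i$ are zero, the composition of the $e_j$ is the cohomology class $\nu_1\cup\dots\cup\nu_i$.

It remains to see that the construction \eqref{eq-universal} preserves geometric origin. This property is stable under extensions, tensor products and dominant pull-back. It holds for $\chi$ and $\mathcal L$, which have finite order. So it holds for $\bV_1$ and $\bF$. By the decomposition theorem \cite{BBD82}, each simple factor of $\bF$ is, up to a shift, a direct summand of $Rf_*\C$ for a morphism $f:Z'\to Z$ with $Z'$ smooth and projective. Its fourth direct image under $g$ is then a direct summand of some $R^j(gf)_*\C$. As $gf$ is generically smooth, $\bW$ is of geometric origin.
\end{proof}

\begin{rem}\label{rem-Deligne}
Take $\bV=\C$ and $i=2$, and suppose that $\bM_1$ has finite monodromy. After replacing $Y$ by a finite \'etale cover, the Hodge structure $\rH^2(X,\mathbb Q)$ is then a sub-quotient of $\bigwedge^2\rH^1(Y,\mathbb Q)$. By \cite[\S7]{De72}, this is impossible for a very general surface of degree at least $5$ in $\mathbb P^3$. So local systems with infinite monodromy are needed in Proposition \ref{prop-cup}.
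\end{rem}

\begin{rem}\label{rem-bound}
The numbers $6$ and $7$ enter only through Proposition \ref{prop-generic}. The simple elliptic singularities $\widetilde E_6$ have codimension $7$ in a general family. Their monodromy groups are infinite, so Lemma \ref{lem-monodromy} does not extend to them. This is a limit of the method. We have no example showing that Theorem \ref{thm-comparison} fails in higher dimension.
\end{rem}

\appendix

\section{Singular fibers of a general complete intersection}\label{app}

\subsection{Germs of small Milnor number}
Let $\mathfrak m$ be the maximal ideal of the ring of power series in five variables, and let $\mu$ be the Milnor number. For $u\in\mathfrak m^2$, the condition $\mu(u)\leq6$ depends only on the $7$-jet of $u$.

\begin{lem}[{Arnold, see \cite[Vol.~I, \S\S15--16]{AGV}}]\label{lem-Arnold}
A germ $u\in\mathfrak m^2$ with $\mu(u)\leq6$ is simple. The germs with $\mu(u)\geq7$ form a subset of codimension $6$ in $\mathfrak m^2/\mathfrak m^8$.
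\end{lem}

We recall the count. Corank $r$ of the Hessian imposes $r(r+1)/2$ conditions, which settles the case $r\geq3$. In corank one, five more conditions exclude $A_2,\dots,A_6$. In corank two, three more conditions exclude $D_4$, $D_5$, $D_6$ and $E_6$.

\subsection{The dimension count}

\begin{prop}\label{prop-generic}
Let $K$ be an algebraically closed field of characteristic $0$ and $X$ a smooth projective $K$-variety of dimension $n\geq1$. Let $\mathcal X\to X$ be smooth and projective of relative dimension $n+3$. Let $\mathcal A$ be the seventh power of a very ample line bundle on $\mathcal X$, and let $Z$ be the zero scheme of $c=n-1$ general sections of $\mathcal A$. Then, outside a closed subset of $X$ of codimension at least $7$, the geometric fibers of $Z\to X$ have pure dimension $4$ and only simple hypersurface singularities.
\end{prop}
\begin{proof}
We may assume that $c\geq1$. Let $f=(f_1,\dots,f_c)$ be sections of $\mathcal A$, let $z\in\mathcal X$, and restrict $f$ to the fiber through $z$. Call $(f,z)$ \emph{bad} if $f(z)=0$ and neither of the following holds:
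\begin{itemize}
\item[(a)] the differential of $f$ at $z$ has rank $c$;
\item[(b)] it has rank $c-1$, and the resulting hypersurface singularity in five variables has $\mu\leq6$.
\end{itemize}
This is a constructible condition, which depends only on the $7$-jet of $f$ along the fiber. For fixed $z$, the map from $\rH^0(\mathcal X,\mathcal A)^c$ to the space of such jets is linear and surjective. We bound the codimension of the bad jets.

The $c\times(c+4)$ matrices of rank at most $c-2$ have codimension $12$. So the jets with $f(z)=0$ and rank at most $c-2$ have codimension $c+12$.

If the rank is $c-1$, then after renumbering, $f_1,\dots,f_{c-1}$ cut out a smooth germ of dimension $5$. Their vanishing at $z$ imposes $c-1$ conditions. Once they are fixed, the restriction $u$ of $f_c$ to this germ has an arbitrary $7$-jet. The requirement $u\in\mathfrak m^2$ imposes $6$ conditions. The requirement $\mu(u)\geq7$ imposes $6$ more, by Lemma \ref{lem-Arnold}.

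The bad jets thus have codimension at least $c+11=n+10$. Since $\dim\mathcal X=2n+3$, for general $f$ the set of bad points $z$ has dimension at most $n-7$. Remove the closure of its image from $X$. Every point of a remaining fiber satisfies (a) or (b), and in case (b) the singularity is simple by Lemma \ref{lem-Arnold}.
\end{proof}

\end{document}
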